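\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On closed-form solutions to the minimal surface equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a nonlinear entire solution to the minimal surface equation can be given by a formula. We allow any finite system of equations, explicit, implicit or parametric, that is built from algebraic operations and from solutions of linear ordinary differential equations with polynomial coefficients. This covers the algebraic, elementary, elliptic, Bessel and hypergeometric functions. The formula need only hold on some open set.

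We prove that no such formula exists if translations and dilations of the graph converge to a cylinder over an isoparametric cone. In particular, the solutions of Bombieri, De Giorgi and Giusti and those of Simon have no closed form. Neither do the Hardt--Simon leaves of these cones.

The proof rests on a structure theorem, which bounds the transcendence degree of the deformations of all limits of a closed-form hypersurface. For the Hardt--Simon leaves we show that this transcendence degree is infinite.

As consequences, we exclude closed-form solutions whose tangent cone has an algebraic double point. We also prove, with no assumption on the cone, that a closed-form entire solution on $\R^8$ with $|\nabla u|=O(|x|^2)$ is affine, and we give the analogous result in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Entire solutions to the minimal surface equation}
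An \emph{entire solution} is a function $u:\R^n\to\R$ that satisfies
\begin{equation}\label{mse}
(1+|\nabla u|^2)\Delta u-\sum_{i,j=1}^n u_{x_i}u_{x_j}u_{x_ix_j}=0 .
\end{equation}
For $n\le 7$ every entire solution is affine \cite{Ber,Fle,DeG,Alm,Sms}. For $n\ge8$, Bombieri, De Giorgi and Giusti \cite{BDG} found nonlinear solutions asymptotic to the cylinder over Simons' cone. Simon \cite{Sim89} found many more, asymptotic to cylinders over other isoparametric cones.

These solutions are obtained as limits of solutions to Dirichlet problems, and no formula is known for any nonlinear entire solution. Simon \cite{Sim97} asked whether one could be a polynomial. Guo \cite{Guo} studied this question as a first step in the search for an explicit example. Among other restrictions, he proved that the graph of a polynomial solution cannot be asymptotic to a cylinder over an isoparametric cone. His argument compares the degrees of the factors of the leading term with the decay rate of a Jacobi field, so it is specific to polynomials.

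In this article we treat formulas of a very general kind. We show that for the classical cones the search for an explicit example cannot succeed.

\subsection{Closed-form solutions}
A holomorphic function on a disc is \emph{holonomic} if it satisfies a nontrivial linear differential equation with polynomial coefficients.

\begin{definition}\label{def.closed}
A \emph{holonomic set} is a set of the form
\[
S=\{z\in U:\ P_i\bigl(z,h_1(z_1),\dots,h_q(z_q)\bigr)=0\ \text{ for } 1\le i\le I\},
\]
where $U\subset\C^q$ is a polydisc, the $h_j$ are holonomic and the $P_i$ are polynomials.

Let $M\subset\R^{n+1}$ be a connected real analytic hypersurface. We say that $M$ \emph{has a closed form} if there are a connected complexification $M_\C\subset\C^{n+1}$ of some small piece of $M$ and a holonomic set $S$ with the following property. The projection of $S$ to the first $n+1$ coordinates is contained in $M_\C$ and contains a nonempty open subset of $M_\C$. A function has a closed form if its graph does.
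\end{definition}

Algebraic functions and their integrals are holonomic. So are $\exp$, $\log$, $z^\alpha$, $\sin$, $\arctan$, the error function, and the Airy, Bessel, hypergeometric and Heun functions. The auxiliary variables in Definition \ref{def.closed} allow arbitrary compositions, real and imaginary parts, parametrizations, and inverse and implicit functions. In particular they allow elliptic functions.

Thus the helicoid, the catenoids of all dimensions, the surfaces of Enneper, Scherk and Schwarz, and the recent periodic hypersurface of Tkachev \cite{Tka} all have closed forms.

\subsection{The main theorem}
A \emph{limit} of an area-minimizing boundary $M\subset\R^{n+1}$ is any weak limit of a sequence $(M-X_j)/\rho_j$, with $X_j\in\R^{n+1}$ and $\rho_j>0$. Tangent cones at infinity are limits. By a diagonal argument, so are their iterated tangent cones. An \emph{isoparametric cylinder} is a hypersurface congruent to $C\times\R^k$, where $k\ge0$ and $C$ is a nonflat isoparametric minimal cone.

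\begin{theorem}[Theorem \ref{main}]\label{main0}
Let $u$ be an entire solution on $\R^n$. If some limit of $\graph u$ is an isoparametric cylinder, then $u$ has no closed form. In particular, none of the nonlinear solutions constructed in \cite{BDG} and \cite{Sim89} has a closed form.
\end{theorem}

No symmetry or growth condition is imposed on $u$, and its tangent cone at infinity need not be unique or have isolated singularities. The obstruction lies in the minimal foliation attached to the cone by Hardt and Simon \cite{HS}. For Simons' cone this is the foliation used in \cite{BDG} to prove that the cone minimizes area.

\begin{theorem}[Theorem \ref{leaf}]\label{leaf0}
The Hardt--Simon leaves of a nonflat area-minimizing isoparametric cone have no closed form.
\end{theorem}

\subsection{The structure theorem and the transcendence theorem}
Theorem \ref{main0} does not follow formally from Theorem \ref{leaf0}. A formula for $u$ near one point says nothing directly about $u$ near infinity, and formulas can degenerate badly in a limit. We therefore need a property of closed forms that passes to limits.

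Cutting a hypersurface $M$ by two-dimensional planes gives curves $y=f(x)$. Call a holomorphic germ \emph{$M$-admissible} if it satisfies every algebraic differential equation that all these curves satisfy (see Definition \ref{def.adm}). The plane sections of any smooth limit of $M$ are $M$-admissible.

\begin{theorem}[Theorem \ref{struct}]\label{struct0}
Suppose that $M$ has a closed form. Then there is an integer $d$ such that, for every holomorphic family $F(\cdot,\eps)$ of $M$-admissible germs, the functions $\partial_x^i\partial_\eps^kF(x,0)$ with $i,k\ge0$ generate a field of transcendence degree at most $d$ over $\C$.
\end{theorem}

The profile curve of a Hardt--Simon leaf satisfies a first order equation of Abel type, equation \eqref{abel} below. We show that this equation behaves in the opposite way.

\begin{theorem}[Theorem \ref{trans}]\label{trans0}
Let $c(s,\tau)$ be a local first integral of \eqref{abel} with $c_\tau\neq0$. Along any real solution, the Schwarzian derivative of $c$ in $\tau$ and all of its $\tau$-derivatives are algebraically independent.
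\end{theorem}

Several ideas in the proofs are borrowed. We pass from the graph to a leaf by the translated blow-down of Simon \cite{Sim89} and Guo \cite{Guo}. As in \cite{Guo}, the limit is identified by the Liouville theorem of Edelen and Sz\'ekelyhidi \cite{ES}, which extends \cite{Sim21}.

The use of invariant one-forms to handle implicit equations goes back to Ax \cite{Ax}; see also \cite{BCFN}. Theorem \ref{struct0} is close in spirit to the specialization theorem of Casale and Davy \cite{CD}. Singer \cite{Sin} and Casale \cite{Cas} related the integrability of a first order equation to transverse affine and projective structures, and the last step in the proof of Theorem \ref{trans0} is a direct proof of the case of their criterion that we need. Excluding algebraic solutions by residues is a method in the tradition of \cite{CS,LN}.

\subsection{Further restrictions on closed-form solutions}
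Theorem \ref{main0} applies to many tangent cones that are not isoparametric cylinders themselves.

\begin{corollary}[Corollary \ref{cones}]\label{cones0}
Let $u$ be a nonlinear entire solution on $\R^n$ with a closed form, and let $C\times\R$ be a tangent cone of its graph at infinity.
\begin{enumerate}
\item[(i)] If $C\subset\{p=0\}$ for a polynomial $p$, then there is no singular point of $C$ at which $p$ vanishes to order exactly two.
\item[(ii)] There is no isoparametric family in $\SSS^{n-1}$ such that $u$ is constant on every dilate of every member.
\end{enumerate}
\end{corollary}

Item (i) excludes the area-minimizing Clifford cubics and the real parts of complex determinants, complex Pfaffians and octonionic products studied by Cui \cite{Cui1}. The next result has no hypothesis on the cone. For $n\ge8$ put
\[
\gamma_n=\frac{n-3-\sqrt{(n-3)^2-4(n-2)}}{2},\qquad\text{so that }\gamma_8=2 .
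\]

\begin{theorem}[Theorem \ref{growth}]\label{growth0}
Let $u$ be an entire solution on $\R^n$, $n\ge 8$, with $|\nabla u|=O(|x|^{\gamma_n})$. If $u$ has a closed form, then $u$ is affine.
\end{theorem}

We do not prove that every closed-form entire solution is affine, and we do not settle Simon's question for arbitrary tangent cones. By dimension reduction, the graph of a nonlinear entire solution always has a limit $C\times\R^k$ in which $C$ is nonflat and has an isolated singularity. Theorem \ref{main0} leaves open exactly the solutions for which no such $C$ is isoparametric. Non-isoparametric area-minimizing cones with an isolated singularity were found only very recently \cite{Cui2,Zha}, and our argument does not treat them. To our knowledge, none has been found in $\R^8$.

Section \ref{prelim} collects background material. Section \ref{sec.struct} proves the structure theorem and Section \ref{sec.trans} proves the transcendence theorem. These two sections are independent of each other. Section \ref{sec.main} combines them to prove Theorems \ref{main0} and \ref{leaf0}. Section \ref{sec.further} proves Corollary \ref{cones0} and Theorem \ref{growth0}.

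\section{Notation and Preliminaries}\label{prelim}

\subsection{Notation}
We use the following notation.

$B_\rho$: the open ball of radius $\rho$ about the origin;

$\partial[G]$: the boundary current of a set $G$ of locally finite perimeter;

$j^Nf(x)$: the jet $(x,f(x),f'(x),\dots,f^{(N)}(x))\in\C^{N+2}$;

$\C(Z)$: the field of rational functions on an irreducible variety $Z$;

$\{f;\tau\}$: the Schwarzian derivative $a_\tau-\frac12a^2$, where $a=f_{\tau\tau}/f_\tau$.

\noindent We often identify a boundary with its support. A cone is \emph{regular} if it is smooth away from the origin.

\subsection{Area-minimizing boundaries}

\begin{lemma}\label{gmt}
The following hold for area-minimizing boundaries in Euclidean space.
\begin{enumerate}
\item[(i)] \cite{SimGMT} Every sequence has a subsequence that converges to an area-minimizing boundary. The supports converge locally in the Hausdorff sense, and the convergence is smooth near regular points of the limit.
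\item[(ii)] \cite{BG} The regular set is connected.
\item[(iii)] \cite{Sim87b} If $G_1\subset G_2$ and the supports of $\partial[G_1]$ and $\partial[G_2]$ meet, then the two boundaries are equal.
\item[(iv)] \cite{DeG,Sim87a} The graph of an entire solution is an area-minimizing boundary. If the solution is nonlinear, each tangent cone at infinity has the form $C\times\R$ with $C$ nonflat and area-minimizing.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Theorem 2.1]{HS}}]\label{hs}
Let $C\subset\R^l$ be a regular area-minimizing cone and let $E$ be a component of $\R^l\setminus C$. There is a unique area-minimizing boundary $H=\partial[G]$ with $G\subset E$ and $\dist(0,H)=1$. It is smooth, and each ray from the origin in $E$ meets it once and transversally.
\end{lemma}

We call $H$ and its dilates the \emph{Hardt--Simon leaves} in $E$.

\begin{lemma}[{\cite{ES}}]\label{es}
Suppose in addition that $C$ is strictly stable and strictly minimizing. Let $M'$ be a nonzero area-minimizing boundary supported in $\overline E\times\R^k$, whose density at infinity is less than twice the density of $C$. Then $M'=C\times\R^k$ or $M'=(\lambda H)\times\R^k$ for some $\lambda>0$.
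\end{lemma}

\subsection{Isoparametric cones}
We recall some facts from \cite{Mun}. An isoparametric family in $\SSS^{l-1}$ consists of parallel hypersurfaces $\Sigma_\theta$, $0<\theta<\pi/g$, where $\theta$ is the distance to one of the two focal submanifolds. Each $\Sigma_\theta$ has $g$ distinct constant principal curvatures. Their multiplicities are alternately $m_1$ and $m_2$, and $m_1=m_2$ if $g$ is odd. We put $m=m_1+m_2\ge2$, so that $l-2=gm/2$. The volume element of $\Sigma_\theta$ is proportional to
\[
v(\theta)=\sin^{m_1}(g\theta/2)\cos^{m_2}(g\theta/2).
\]
The only minimal member is $\Sigma_{\theta_0}$, where $v'(\theta_0)=0$. The cone $C$ over it is nonflat exactly when $g\ge2$, which we assume from now on. By exchanging the focal submanifolds we may take either side of $C$ to be $E=\{\theta<\theta_0\}$.

\begin{lemma}[\cite{FK,Wan}]\label{sym}
If $C$ is area-minimizing, then it is strictly stable and strictly minimizing. Moreover, away from the focal cone, the leaf $H\subset E$ is $\bigcup_{0<\theta<\theta_0}r(\theta)\Sigma_\theta$ for an analytic function $r>0$.
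\end{lemma}

\begin{proof}
The first assertion is proved in \cite{Wan}. The second is also known, and we recall a proof. In the coordinates $(r,\theta,\text{point of }\Sigma_{\theta_0})$, the Euclidean volume density depends only on $(r,\theta)$, and $\partial_r,\partial_\theta$ are orthogonal to the sets $r\Sigma_\theta$. Hence averaging a function over these sets does not increase its total variation in $B_2$.

Minimize perimeter among the sets that equal $\{\theta<\theta_0-\delta\}$ outside $B_1$. Intersect a minimizer with $E$, average its characteristic function, and apply the coarea formula. This gives a minimizer $G_\delta\subset E$ that is a union of sets $r\Sigma_\theta$. As in the proof of \cite[Theorem 2.1]{HS}, the sets $G_\delta/\dist(0,G_\delta)$ converge along a sequence $\delta\to0$ to the set bounded by $H$. So $H$ is also such a union, and it is a radial graph by Lemma \ref{hs}.
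\end{proof}

The hypersurface $\bigcup r(\theta)\Sigma_\theta$ is minimal exactly when the \emph{profile curve} $(x,y)=r(\theta)(\cos\theta,\sin\theta)$ is a geodesic for Euclidean length weighted by $r^{l-2}v(\theta)$. We need two forms of this condition.

First, the differential of $\log(r^{l-2}v(\theta))$ is rational in $(x,y)$. So where the curve is a graph over the $x$-axis, the condition reads
\begin{equation}\label{second}
y''=\Phi(x,y,y'),
\end{equation}
where $\Phi$ is a rational function with no poles over the sector $0<\theta<\pi/g$.

Second, put $\tau=d\log r/d\theta$. The Euler--Lagrange equation of $\int r^{l-1}v\sqrt{1+\tau^2}\,d\theta$ is $d\tau/d\theta=(1+\tau^2)(l-1-\tau v'/v)$. In the variable $s=\tan(g\theta/2)$ it becomes
\begin{equation}\label{abel}
\frac{d\tau}{ds}=R(s,\tau):=\frac{(1+\tau^2)\bigl(b-W(s)\tau\bigr)}{1+s^2},
\qquad W(s)=\frac{m_1}{s}-m_2s,\quad b=m+\frac2g .
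\end{equation}
The two sets of variables are related by
\begin{equation}\label{change}
\tan\theta=\frac yx,\qquad \tau=\frac{x+yy'}{xy'-y}.
\end{equation}

\subsection{Algebraic geometry}
We use two elementary facts. The Zariski closure of a connected complex submanifold is irreducible. Holomorphic functions of one variable are linearly dependent if and only if their Wronskian vanishes identically. We also need Kolchin's theorem that the arc space of an irreducible complex variety is irreducible, in the following form.

\begin{lemma}[{\cite[Chapter IV, Proposition 10]{Kol}}]\label{kolchin}
Let $V\subset\C^N$ be an irreducible variety, and let $\mathcal W$ be a polynomial in finitely many Taylor coefficients of a holomorphic arc $\gamma:(\C,0)\to\C^N$. Suppose that $\mathcal W$ vanishes on all arcs in $V$ with $\gamma(0)$ in some nonempty Euclidean open subset of the smooth part of $V$. Then $\mathcal W$ vanishes on all arcs in $V$, including those in the singular locus.
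\end{lemma}

\section{Structure of closed-form hypersurfaces}\label{sec.struct}

\subsection{Plane sections}
In this section $M\subset\R^{n+1}$ is any connected real analytic hypersurface. It need not be minimal.

\begin{definition}\label{def.adm}
A \emph{section} of $M$ is a real analytic germ $f$ such that $A(x,f(x))\in M$ for some affine map $A:\R^2\to\R^{n+1}$ with $\partial_yA$ transverse to $M$. Let $V_N\subset\C^{N+2}$ be the Zariski closure of the set of all jets $j^Nf(x)$ of sections. A holomorphic germ $f$ is \emph{$M$-admissible} if $j^Nf(x)\in V_N$ for all $x$ and all $N$.
\end{definition}

\begin{remark}\label{rem.adm}
If $f$ is a section, then so is $\lambda f(\cdot/\lambda)$ for $\lambda>0$. Translates and dilates of $M$ have the same sections as $M$. Since $V_N$ is closed, an analytic germ that is a $C^\infty$ limit of sections is $M$-admissible.
\end{remark}

\begin{lemma}\label{family}
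Suppose that $M$ has a closed form. Then there are an integer $d$ and a holomorphic function $f(x,c)$ on a polydisc in $\C\times\C^p$ with the following properties.
\begin{enumerate}
\item[(i)] For each $N$ the variety $V_N$ is irreducible. The map $(x,c)\mapsto j^N(f(\cdot,c))(x)$ takes values in $V_N$, and at some point it is a submersion to the smooth part of $V_N$.
\item[(ii)] For each fixed $c$, the functions $x\mapsto\partial_x^i\partial_c^\mu f(x,c)$, for all $i$ and all multi-indices $\mu$, generate a field of transcendence degree at most $d$ over $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: an algebraic variety.} Let $S$ and $M_\C$ be as in Definition \ref{def.closed}, and let $\pi$ be the projection. By Sard's theorem applied to the strata of $S$, there is a connected submanifold $S_0\subset S$ that $\pi$ maps biholomorphically onto an open subset of $M_\C$.

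If $z_j$ is constant on $S_0$, we add this condition to the equations of $S$ and substitute the value of $h_j$. We also substitute $0$ for any $h_j$ that vanishes identically. In both cases we then take $h_j=1$. After shrinking $U$ and $S_0$ to avoid the singular points of the differential equations, each $h_j$ is an entry of an invertible holomorphic matrix $Y_j(z_j)$ with $Y_j'=\mathcal B_jY_j$, where $\mathcal B_j$ is a rational matrix. Write $Y(z)=(Y_j(z_j))_j$ and consider
\[
\mathcal S=\{(A,x,y,z,w):\ z\in S_0,\ w=Y(z),\ A(x,y)=\pi(z)\},
\]
where $A$ ranges over the complex affine maps $\C^2\to\C^{n+1}$. This is a connected complex manifold. Let $Z$ be its Zariski closure and put $d=\dim Z$.

\emph{Step 2: first integrals.} On a neighborhood of $\mathcal S$ in $Z$ define
\[
\mathbf c=\bigl(A,(\mathbf c_j)_j\bigr),\qquad \mathbf c_j=Y_j(z_j)^{-1}w_j .
\]
The kernel of $d\mathbf c$ is the common kernel of the entries of $dA$ and of
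\[
\mathbf c_j^{-1}d\mathbf c_j=w_j^{-1}\bigl(dw_j-\mathcal B_j(z_j)w_j\,dz_j\bigr).
\]
These entries are \emph{rational} one-forms on $Z$, and they are pullbacks under $\mathbf c$. Choose among them a maximal family $\alpha_1,\dots,\alpha_p$ that is independent over $\C(Z)$, and put $\alpha=\alpha_1\wedge\dots\wedge\alpha_p$. Near a generic point of $\mathcal S$, the variety $Z$ is smooth and $\mathbf c$ has constant rank $p$. We claim that on $Z$
\begin{equation}\label{wedge}
dx\wedge\alpha\not\equiv0,\qquad dx\wedge dy\wedge\alpha\equiv0 .
\end{equation}

Take a generic point of $\mathcal S$, so that $\partial_yA$ is transverse to $M_\C$ there. The fiber of $\mathbf c$ through this point contains the curve in $\mathcal S$ along which $A$ is fixed, and $x$ is a coordinate on that curve. This gives the first assertion.

On the same fiber we have $w=Y(z)$. The equations of $S$, with each $h_j$ replaced by the corresponding entry of $w_j$, are polynomial and so hold on all of $Z$. Therefore $z\in S$ on the fiber, and $A(x,y)=\pi(z)\in M_\C$. Thus $(x,y)$ stays on a fixed smooth curve along the fiber. So $dx\wedge dy\wedge\alpha$ vanishes at the generic points of $\mathcal S$. These are Zariski dense in $Z$, and \eqref{wedge} follows.

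\emph{Step 3: the function $f$.} Near a generic point of $\mathcal S$, let $c=(c_1,\dots,c_p)$ be coordinates on the image of $\mathbf c$. By \eqref{wedge}, the map $(x,c)$ is a submersion and $y=f(x,c)$ for a holomorphic function $f$.

Choose rational vector fields $X_0,\dots,X_p$ on $Z$ dual to $dx,\alpha_1,\dots,\alpha_p$. We may assume that they are regular near our point. Since the $\alpha_a$ are pullbacks under $\mathbf c$, these vector fields act on functions of $(x,c)$ by
\[
X_0=\partial_x,\qquad X_a=\sum_{e=1}^p\chi_{ae}(c)\,\partial_{c_e}\quad(1\le a\le p),
\]
where the matrix $\chi$ is invertible. By induction on the order, $\partial_x^i\partial_c^\mu f$ is a linear combination of the rational functions $X_{a_1}\cdots X_{a_k}y$, with coefficients that depend only on $c$. For fixed $c$ it is therefore the restriction of an element of $\C(Z)$ to an integral curve of $X_0$ along which that element is regular. Any $d+1$ elements of $\C(Z)$ are algebraically dependent. This proves (ii).

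For (i), consider the rational map $J=(x,y,X_0y,\dots,X_0^Ny)$ on $Z$. Near our point it equals $j^N(f(\cdot,c))(x)$. On $\mathcal S$ it is the jet of the curve $A^{-1}(M_\C)$ at $(x,y)$.

A polynomial in this jet is a meromorphic function on the connected real analytic manifold $\{(A,x,y):A(x,y)\in M\}$. The manifold $\mathcal S$ is identified with an open subset of a connected local complexification of it. By the identity theorem, the polynomial vanishes on all sections of $M$ if and only if it vanishes on $J(\mathcal S)$, and hence if and only if it vanishes on $J(Z)$. So $V_N$ is the closure of $J(Z)$ and is irreducible. Finally, a dominant rational map is a submersion at generic points.
\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{struct}
Suppose that $M$ has a closed form, and let $d$ be as in Lemma \ref{family}. Let $F(x,\eps)$ be holomorphic near $(x_0,0)$, with $F(\cdot,\eps)$ $M$-admissible for every $\eps$. Then the functions $\partial_x^i\partial_\eps^kF(x,0)$ with $i,k\ge0$ generate a field of transcendence degree at most $d$ over $\C$.
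\end{theorem}

\begin{proof}
Fix pairs $(i_0,k_0),\dots,(i_d,k_d)$ and let $k=\max k_\nu$. For a holomorphic germ $G(t,\eps)$ at $(0,0)$ and an integer $e$, list all monomials of degree at most $e$ in the $d+1$ functions
\[
t\mapsto\partial_t^{i_\nu}\partial_\eps^{k_\nu}G(t,0),\qquad 0\le\nu\le d .
\]
Let $\mathcal W_e(G)$ be the Wronskian of this list at $t=0$. For $N$ large, $\mathcal W_e(G)$ is a fixed polynomial in the Taylor coefficients of order at most $k$ of the arc $\eps\mapsto(\partial_t^iG(0,\eps))_{0\le i\le N}$.

For an arc $\gamma(\eps)=(x(\eps),c(\eps))$ in the polydisc of Lemma \ref{family}, put $G_\gamma(t,\eps)=f(x(\eps)+t,c(\eps))$. By the chain rule and Lemma \ref{family}(ii), the corresponding $d+1$ functions are algebraically dependent. So $\mathcal W_e(G_\gamma)=0$ for some $e$, which may depend on $\gamma$.

The $k$-jets of arcs $\gamma$ form a connected complex manifold, on which each $\mathcal W_e(G_\gamma)$ is holomorphic. The zero sets of these countably many functions cover the manifold. By Baire's theorem there is a single $e$ with $\mathcal W_e(G_\gamma)=0$ for all $\gamma$.

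Regard this $\mathcal W_e$ as a polynomial on arcs in $\C^{N+2}$. By Lemma \ref{family}(i), every arc of $V_N$ based in a certain nonempty open subset of the smooth part is the image of some $\gamma$. By Lemma \ref{kolchin}, $\mathcal W_e$ vanishes on all arcs of $V_N$.

Apply this, for each $x$ near $x_0$, to the arc $\eps\mapsto j^N(F(\cdot,\eps))(x)$. The Wronskian of the monomials of degree at most $e$ in the functions $\partial_x^{i_\nu}\partial_\eps^{k_\nu}F(x,0)$ then vanishes identically. Hence these $d+1$ functions are algebraically dependent.
\end{proof}

\section{Transcendence of the profile equation}\label{sec.trans}

We now study \eqref{abel} over $\C$, for $g\ge2$. Write $K=\C(s,\tau)$ and $D=\partial_s+R\,\partial_\tau$. The zeros of $W$ are $\pm s_0$, where $s_0=\sqrt{m_1/m_2}$, and
\[
W'(\pm s_0)=-2m_2,\qquad 1+s_0^2=m/m_2,\qquad W(\pm i)=\mp im .
\]
In the variable $\zeta=1/\tau$, equation \eqref{abel} reads
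\begin{equation}\label{zeta}
\omega:=\frac{\zeta\,d\zeta}{1+\zeta^2}+\bigl(b\zeta-W(s)\bigr)\frac{ds}{1+s^2}=0 .
\end{equation}
The form $\omega$ has isolated zeros at $(s,\zeta)=(\pm s_0,0)$, which correspond to the cone. With $\xi=(s\mp s_0)/(1+s_0^2)$, its linear part at these points is
\begin{equation}\label{linear}
\zeta\,d\zeta+(b\zeta+2m\xi)\,d\xi .
\end{equation}

\subsection{Algebraic solutions}

\begin{lemma}\label{noalg}
The only algebraic functions $\tau(s)$ that solve \eqref{abel} are the constants $\pm i$. Consequently, $\{h\in K:Dh=0\}=\C$.
\end{lemma}

\begin{proof}
Suppose that $\tau$ is another algebraic solution. Let $\mathcal C$ be its compact Riemann surface and let $\delta$ be the degree of $s:\mathcal C\to\PP^1$. We compute the residues of
\[
\eta=\frac{\tau\,ds}{1+s^2}\qquad\Bigl(=\frac g2\,d\log r\Bigr).
\]
This form can have poles only where $\tau=\infty$ or $s=\pm i$. For $P\in\mathcal C$ let $\mu\geq 1$ be the local degree of $s$ at $P$.

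\textbf{Case (i)} $\tau(P)=\infty$. The first term in \eqref{zeta} is holomorphic at $P$. The second would have a pole if $s(P)\in\{0,\infty,\pm i\}$, so these values do not occur. If $W(s(P))\ne0$, then
\[
\eta=-\frac{d\zeta}{(1+\zeta^2)(b\zeta-W)}
\]
is holomorphic at $P$.

Suppose that $s(P)=\pm s_0$. If $\zeta$ and $\xi$ vanished to different orders at $P$, then one of the terms $\zeta\,d\zeta$ and $2m\xi\,d\xi$ would have lower order than all other terms in \eqref{zeta}. So $\zeta/\xi$ tends to a nonzero limit $-\kappa$. By \eqref{linear},
\[
\kappa^2-b\kappa+2m=0,
\]
and the residue of $\eta$ at $P$ is $-\mu/\kappa$.

We claim that $\re(1/\kappa)<1/2$. The quadratic takes the value $4-4/g>0$ at $2$, and the product of its roots is $2m\ge4$. If the roots are real, then they are positive and hence both exceed $2$. If they are not real, then $\re(1/\kappa)=b/(4m)<1/2$, because $b\le m+1<2m$. This proves the claim.

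The local degrees over each of $\pm s_0$ add up to $\delta$. So the residues in Case (i) have a sum with real part strictly greater than $-\delta$.

\textbf{Case (ii)} $s(P)=\pm i$. The involution $(s,\tau)\mapsto(-s,-\tau)$ preserves both \eqref{abel} and $\eta$, so it suffices to treat $s(P)=i$. By Case (i), $\tau(P)$ is finite. Hence $(1+s^2)\,d\tau/ds$ vanishes at $P$, and \eqref{abel} gives $\tau(P)\in\{i,-i,ib/m\}$.

Suppose that $\tau+i$ vanishes at $P$ to order $\nu\ge1$. Taking residues in
\[
\frac{d\tau}{1+\tau^2}=(b-W\tau)\frac{ds}{1+s^2}
\]
gives $-\nu=(b+m)\mu$, which is impossible. So the residue of $\eta$, which equals $\mu\tau(P)/(2i)$, is either $\mu/2$ or $\mu b/(2m)>\mu/2$. The residues in Case (ii) therefore add up to at least $\delta$.

The sum of all residues of $\eta$ has positive real part, which contradicts the residue theorem. This proves the first assertion. The level curves of a nonconstant $h\in K$ with $Dh=0$ would give infinitely many algebraic solutions, so the second assertion follows.
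\end{proof}

\subsection{Projective structures}
Consider the three equations
\begin{align}
Dh+R_\tau h&=0,\label{e1}\\
Da+R_\tau a+R_{\tau\tau}&=0,\label{e2}\\
D\beta+2R_\tau\beta+R_{\tau\tau\tau}&=0.\label{e3}
\end{align}
Since $\partial_\tau D=D\partial_\tau+R_\tau\partial_\tau$, they are linked as follows. If $Dc=0$, then $h=c_\tau$ solves \eqref{e1}. If $h\not\equiv0$ solves \eqref{e1}, then $a=h_\tau/h$ solves \eqref{e2}. If $a$ solves \eqref{e2}, then $\beta=a_\tau-a^2/2$ solves \eqref{e3}. In particular, $\{c;\tau\}$ solves \eqref{e3} for every nonconstant local first integral $c$.

\begin{lemma}\label{noproj}
Equations \eqref{e2} and \eqref{e3} have no solution in $K$, and the only solution of \eqref{e1} in $K$ is $0$.
\end{lemma}

\begin{proof}
By the links above it suffices to treat \eqref{e3}. Suppose that $\beta\in K$ solves it. Let $B$ be a small ball about $O=(s_0,0)$ in the coordinates $(s,\zeta)$. The form $\omega$ defines a nonsingular holomorphic foliation of $B\setminus\{O\}$.

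\emph{Step 1: local first integrals with Schwarzian $\beta$.} Let $P\in B\setminus\{O\}$, and let $f$ be a holomorphic submersion near $P$ that is constant on leaves. The function
\[
\bigl(\beta-\{f;\tau\}\bigr)/f_\tau^2
\]
is meromorphic near $P$. It is annihilated by $D$, by \eqref{e1} and \eqref{e3}. So it equals $q(f)$ for a meromorphic function $q$ of one variable.

We claim that $q$ is holomorphic at $f(P)$. Where $\zeta\ne0$, the function $R$ is finite and so $f_\tau\ne0$. Hence the poles of $q(f)$ lie on $\{\zeta=0\}$ or on the polar curve of $\beta$. If $q$ had a pole at $f(P)$, the leaf through $P$ would therefore be algebraic. Neither $\{\zeta=0\}$ nor a line $\{s=\text{const}\}$ is a leaf in $B$, and $\tau\ne\pm i$ in $B$. This contradicts Lemma \ref{noalg} and proves the claim.

We can now choose a local biholomorphism $\psi$ with Schwarzian derivative $q$. By the chain rule for Schwarzians, $c=\psi(f)$ satisfies $\{c;\tau\}=\beta$. Any two submersions to $\PP^1$ that are constant on leaves and satisfy this equation differ by a M\"obius transformation.

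\emph{Step 2: contradiction at $O$.} The set $B\setminus\{O\}$ is simply connected. So $c$ continues to a holomorphic submersion $B\setminus\{O\}\to\PP^1$ that is constant on leaves. By Levi's extension theorem, after shrinking $B$ we have $c=c_1/c_2$, where $c_1,c_2$ are holomorphic on $B$ and have no common zero except possibly $O$. The form $c_2\,dc_1-c_1\,dc_2$ has no zero in $B\setminus\{O\}$ and has the same kernel as $\omega$. By Hartogs' theorem it equals $\omega$ times a holomorphic function with no zero in $B$.

If $c_1(O)$ or $c_2(O)$ is nonzero, then $\omega$ is a nonvanishing multiple of a closed form near $O$. Since $\omega(O)=0$, this forces $d\omega(O)=0$. But $d\omega(O)=b\,d\zeta\wedge d\xi\ne0$ by \eqref{linear}.

If $c_1(O)=c_2(O)=0$, then the linear part of $c_2\,dc_1-c_1\,dc_2$ is a multiple of $\xi\,d\zeta-\zeta\,d\xi$. This also contradicts \eqref{linear}.
\end{proof}

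\subsection{The transcendence theorem}

\begin{theorem}\label{trans}
Let $\Gamma$ be the graph of a local solution of \eqref{abel} other than $\pm i$. Let $c$ be holomorphic near $\Gamma$, with $Dc=0$ and $c_\tau\ne0$. Then the restrictions to $\Gamma$ of the functions
\[
\sigma_j=\partial_\tau^j\{c;\tau\},\qquad j\ge0,
\]
are algebraically independent over $K$.
\end{theorem}

\begin{proof}
By Lemma \ref{noalg}, $K$ embeds in the field of meromorphic functions on $\Gamma$, and $D$ becomes $d/ds$. Differentiating \eqref{e3} $j$ times in $\tau$ gives
\[
D\sigma_j=-\sum_{i\ge0}(\partial_\tau^{i+1}R)\,e_i\sigma_j .
\]
Here $e_i$ is the $K$-linear derivation of the polynomial ring $K[\sigma_0,\sigma_1,\dots]$ defined by
\[
e_i\sigma_j=\Bigl[\binom j{i+1}+2\binom ji\Bigr]\sigma_{j-i}+\delta_{i,j+2},
\]
where the first term is zero for $i>j$.

The right side is $\partial_t^j(\chi\sigma'+2\chi'\sigma+\chi''')$ at $t=0$, for $\chi=t^{i+1}/(i+1)!$ and $\sigma=\sum\sigma_jt^j/j!$. This is the infinitesimal form of the action $\sigma\mapsto(\sigma\circ\psi)\psi'^2+\{\psi;t\}$ of changes of coordinate. So, up to sign, the $e_i$ have the same brackets as the vector fields $\chi\partial_t$. In particular $[e_1,e_i]$ is a nonzero multiple of $e_{i+1}$ for $i\ge2$.

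Give $\sigma_j$ the weight $j+2$. Then $e_0$ multiplies a weighted homogeneous polynomial by its weight, and $e_i$ lowers the weight by $i$. Since $R$ is cubic in $\tau$, the derivation $D$ acts on the polynomial ring by
\[
DQ=Q^D-R_\tau e_0Q-R_{\tau\tau}e_1Q-R_{\tau\tau\tau}e_2Q,
\]
where $Q^D$ is obtained by applying $D$ to the coefficients of $Q$.

The relations that hold on $\Gamma$ form a proper ideal that is stable under $D$. Suppose that this ideal is nonzero. Choose a nonzero relation $Q=Q_w+Q_{w-1}+\cdots$, decomposed by weight, with the least possible top weight $w>0$. Among these, choose one for which $Q_w$ has the fewest monomials, and normalize one coefficient of $Q_w$ to be $1$.

The relation $DQ+wR_\tau Q$ has weight at most $w$, and its part of weight $w$ is $Q_w^D$. This part has fewer monomials than $Q_w$, so the relation is the zero polynomial. Its parts of weight $w$, $w-1$ and $w-2$ give
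\begin{align}
Q_w^D&=0,\label{w0}\\
Q_{w-1}^D+R_\tau Q_{w-1}&=R_{\tau\tau}\,e_1Q_w,\label{w1}\\
Q_{w-2}^D+2R_\tau Q_{w-2}&=R_{\tau\tau}\,e_1Q_{w-1}+R_{\tau\tau\tau}\,e_2Q_w.\label{w2}
\end{align}

By \eqref{w0} and Lemma \ref{noalg}, $Q_w$ has constant coefficients. Suppose that a monomial has coefficient $\lambda\ne0$ in $e_1Q_w$ and coefficient $h$ in $Q_{w-1}$. Then $-h/\lambda$ solves \eqref{e2}, by \eqref{w1}. Lemma \ref{noproj} therefore gives $e_1Q_w=0$. The coefficients of $Q_{w-1}$ now solve \eqref{e1}, so $Q_{w-1}=0$. In the same way, \eqref{w2} and the nonsolvability of \eqref{e3} give $e_2Q_w=0$.

Taking brackets, we obtain $e_iQ_w=0$ for all $i\ge1$. Let $j$ be the largest index such that $\sigma_j$ occurs in $Q_w$. Since $e_{j+2}\sigma_k=\delta_{jk}$ for $k\le j$, we have $e_{j+2}Q_w=\partial Q_w/\partial\sigma_j\ne0$. This is a contradiction.
\end{proof}

\section{Nonexistence of closed forms}\label{sec.main}

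\subsection{Translated blow-down}

\begin{lemma}\label{blowdown}
Let $u$ be an entire solution, and suppose that a limit of $\graph u$ is congruent to an isoparametric cylinder $C\times\R^k$. Then another limit is congruent to $H\times\R^k$, where $H$ is a Hardt--Simon leaf of $C$.
\end{lemma}

\begin{proof}
The cone $C$ is area-minimizing by Lemma \ref{gmt}. Let $G=\{x_{n+1}>u\}$, and let $\mathbf e$ be the upward unit vector. In suitable orthonormal coordinates there are sets $G_j=(G-X_j)/\rho_j$ that converge to $E\times\R^k$, where $E$ is a component of the complement of $C$.

For $t\ge0$ we have $G_j+t\mathbf e\subset G_j$. The distance from the origin to $G_j+t\mathbf e$ is continuous in $t$. At $t=0$ it tends to $0$ as $j\to\infty$. For fixed $j$ it tends to infinity with $t$, because $u$ is locally bounded. So for large $j$ we can choose $t_j>0$ at which this distance equals $1$.

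By Lemma \ref{gmt}(i), a subsequence of $G_j+t_j\mathbf e$ converges to a set $G'\subset E\times\R^k$. Its boundary $M'$ is area-minimizing and has distance $1$ from the origin. Every tangent cone of $M'$ at infinity lies on one side of $C\times\R^k$ and contains the origin. By Lemma \ref{gmt}(iii) it equals $C\times\R^k$. So the density of $M'$ at infinity is the density of $C$. Lemmas \ref{sym} and \ref{es} now give $M'=H\times\R^k$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{leaf}
Let $H$ be a Hardt--Simon leaf of a nonflat area-minimizing isoparametric cone. Let $M$ be a connected real analytic hypersurface. Suppose that translates and dilates of $M$ converge locally smoothly to a hypersurface congruent to $H\times\R^k$. Then $M$ has no closed form. In particular, $H$ has no closed form.
\end{theorem}

\begin{proof}
\emph{Step 1: the profile is admissible.} Let $\Pi$ be the plane spanned by a point of $\Sigma_{\theta_0}$ and its unit normal in the sphere. Then $\theta$ is a polar angle on a sector of $\Pi$. By Lemmas \ref{hs} and \ref{sym}, $H\times\R^k$ meets this sector transversally along the profile curve.

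The profile gives a real solution of \eqref{abel}, which is not algebraic by Lemma \ref{noalg}. In particular the profile is not a line segment, so some piece of it is a graph $y=f(x)$. By smooth convergence, $f$ is a $C^\infty$ limit of sections of $M$. By Remark \ref{rem.adm}, $f$ and all its dilates $\lambda f(\cdot/\lambda)$ are $M$-admissible.

\emph{Step 2: all nearby solutions of \eqref{second} are admissible.} Suppose that a polynomial $Q(x,y,y')$ vanishes on the first jets of all the dilates. Then each part of $Q$ that is homogeneous in $(x,y)$ vanishes on $j^1f$. If $Q\ne0$, this gives an algebraic relation between $y/x$ and $y'$ along the profile. By \eqref{change}, and because $s$ is algebraic over $\C(\tan\theta)$, the function $\tau(s)$ would be algebraic. So $Q=0$.

Now take any polynomial that vanishes on $V_N$, and use \eqref{second} to eliminate the derivatives of order at least two. The result is a rational function of $(x,y,y')$ with no poles over the sector. It vanishes on the first jets of the dilates, so it is zero. Hence every holomorphic solution of \eqref{second} near $f$ is $M$-admissible.

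\emph{Step 3: contradiction.} Let $F(x,\eps)$ solve \eqref{second} with $F(x_0,\eps)=f(x_0)$ and $F_x(x_0,\eps)=f'(x_0)+\eps$. Use \eqref{change} to define $s$ and $\tau$ as functions of $(x,\eps)$. At $(x_0,0)$ we have $s_x\ne0$, $s_\eps=0$ and $\tau_\eps\ne0$. So $(s,\tau)$ are local coordinates, and $c=\eps$ satisfies $Dc=0$ and $c_\tau\ne0$.

Let $L$ be the field generated over $\C$ by $x$, $s(x,0)$ and all the functions $\partial_x^i\partial_\eps^kF(x,0)$. By \eqref{change} and the identity $ds=\frac g2(1+s^2)\,d\theta$, all partial derivatives of $s$ and $\tau$ along $\eps=0$ belong to $L$. By the formulas for the derivatives of an inverse map, so do all partial derivatives of $c(s,\tau)$ along $\Gamma=\{\eps=0\}$.

Theorem \ref{trans} now shows that $L$ has infinite transcendence degree. If $M$ had a closed form, Step 2 and Theorem \ref{struct} would bound this degree by $d+2$.
\end{proof}

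\begin{theorem}\label{main}
Let $u$ be an entire solution on $\R^n$. If some limit of $\graph u$ is an isoparametric cylinder, then $u$ has no closed form.
\end{theorem}

\begin{proof}
The graph is connected and real analytic. By Lemmas \ref{blowdown} and \ref{gmt}(i), it satisfies the hypothesis of Theorem \ref{leaf}.
\end{proof}

The nonlinear solutions of \cite{BDG} and \cite{Sim89} have isoparametric cylinders as tangent cones at infinity. This completes the proof of Theorem \ref{main0}.

\section{Further restrictions on closed-form solutions}\label{sec.further}

\subsection{Restrictions on the tangent cone}

\begin{corollary}\label{cones}
Let $u$ be a nonlinear entire solution on $\R^n$ with a closed form, and let $C\times\R$ be a tangent cone of its graph at infinity.
\begin{enumerate}
\item[(i)] If $C\subset\{p=0\}$ for a polynomial $p$, then there is no singular point of $C$ at which $p$ vanishes to order exactly two.
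\item[(ii)] There is no isoparametric family in $\SSS^{n-1}$ such that $u$ is constant on every set $r\Sigma_\theta$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $C'$ be a tangent cone of $C$ at such a point. It is nonflat and lies in the zero set of a nonzero quadratic form $q$. Its regular set is connected and lies in no hyperplane, so $q$ is irreducible and indefinite. An open piece of $\{q=0\}$ is minimal, so by irreducibility its whole regular set is minimal.

By Hsiang's classification of quadratic minimal cones \cite{Hsi}, $\{q=0\}$ is a cylinder over the minimal cone on a product of two spheres of positive dimension. The constancy theorem gives $C'=\{q=0\}$. Thus $C'\times\R$ is an isoparametric cylinder and a limit of $\graph u$. This contradicts Theorem \ref{main}.

(ii) Otherwise $C$ would be a union of cones over members of the family. The only minimal member is $\Sigma_{\theta_0}$, so $C$ would be the cone over it. Since $C$ is nonflat, this contradicts Theorem \ref{main}.
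\end{proof}

\begin{remark}
For the polynomial $\re\det$ on complex square matrices, the lowest order term at $\operatorname{diag}(0,0,1,\dots,1)$ is $\re(z_{11}z_{22}-z_{12}z_{21})$. Its zero set contains no hyperplane, so the point is singular and item (i) applies. The same holds for the real part of the Pfaffian at a matrix of corank four, for $\re(x_1\cdots x_d)$ on octonions at $(0,0,1,\dots,1)$, and for a Clifford cubic $\sum z_i\langle A_iy,y\rangle$ at a point with $y=0$ and $z\ne0$. See \cite{Cui1} for the minimizing property of these cones.
\end{remark}

\subsection{A growth estimate}
We use two more published results. The first is the Harnack inequality of Bombieri and Giusti \cite{BG}. If $w$ is positive and superharmonic on an entire minimal graph $M$ through the origin, then
\[
\int_{M\cap B_1}w\le C(n)\inf_{M\cap B_1}w .
\]
The second is a theorem of Zhu \cite{Zhu}, which we use as in \cite{Guo}. Let $\Sigma$ be the regular part of the link of a nonflat area-minimizing cone in $\R^n$, and suppose that $\Sigma$ is not a product of two round spheres. Then the first Dirichlet eigenvalue of $-\Delta_\Sigma-|A_\Sigma|^2$ on some smooth domain $\Omega\subset\subset\Sigma$ is less than $-(n-2)$.

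\begin{theorem}\label{growth}
Let $u$ be an entire solution on $\R^n$, $n\ge8$, with $|\nabla u|=O(|x|^{\gamma_n})$. If $u$ has a closed form, then $u$ is affine.
\end{theorem}

\begin{proof}
Suppose that $u$ is nonlinear, with $u(0)=0$, and let $M=\graph u$. The function $\nu=(1+|\nabla u|^2)^{-1/2}$ is a positive Jacobi field on $M$. By hypothesis, $h(\rho)=\rho^{\gamma_n}\inf_{M\cap B_\rho}\nu$ has a positive lower bound on $[1,\infty)$. So there are $\rho_j\to\infty$ such that $h(\rho)\ge h(\rho_j)/2$ for all $\rho\ge\rho_j$.

Pass to a subsequence along which $M/\rho_j\to C\times\R$, and put $w_j(X)=\nu(\rho_jX)/\inf_{M\cap B_{\rho_j}}\nu$. These functions are bounded in $L^1$ on the unit ball by \cite{BG}. By Lemma \ref{gmt}(i), (ii) and the interior Harnack inequality, a subsequence converges to a positive Jacobi field $w$ on the regular part of $C\times\R$. It satisfies
\begin{equation}\label{lower}
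w(X)\ge\tfrac12|X|^{-\gamma_n}\qquad\text{for }|X|\ge1 .
\end{equation}

By Theorem \ref{main}, the link of $C$ is not a product of two round spheres. Take $\Omega$ as in Zhu's theorem, with eigenvalue $\lambda$ and eigenfunction $\phi>0$. Stability gives $\lambda\ge-(n-3)^2/4$. Hence $\lambda=\gamma^2-(n-3)\gamma$ for some $\gamma\in(\gamma_n,\frac{n-3}2]$.

Put $V(r,t)=r^\gamma\int_\Omega w(r\,\cdot,t)\phi$. Integrating the Jacobi equation against $\phi$ and using the sign of the boundary term, we get
\[
V_{rr}+\frac arV_r+V_{tt}\le0,\qquad a=n-2-2\gamma\ge1 .
\]
Write $(r,t)=\rho(\sin\vartheta,\cos\vartheta)$. Let $\mu$ and $\psi>0$ be the first Dirichlet eigenvalue and eigenfunction of $-\sin^{-a}\vartheta\,\partial_\vartheta(\sin^a\vartheta\,\partial_\vartheta)$ on $[\delta,\pi-\delta]$. Since $a\ge1$, we have $\mu\to0$ as $\delta\to0$. Choose $\delta$ so small that the positive root $\alpha$ of $\alpha(\alpha+a)=\mu$ is less than $\gamma-\gamma_n$.

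The positive function $U(\rho)=\rho^{-\alpha}\int_\delta^{\pi-\delta} V\psi\sin^a\vartheta\,d\vartheta$ then satisfies
\[
\bigl(\rho^{a+1+2\alpha}U'\bigr)'\le0\qquad\text{on }(0,\infty).
\]
If $U'$ were positive somewhere, then $U$ would become negative as $\rho\to0$. So $U$ is nonincreasing. On the other hand, \eqref{lower} bounds $U(\rho)$ from below, for $\rho\geq1$, by a positive multiple of $\rho^{\gamma-\gamma_n-\alpha}$, which tends to infinity. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alm} Almgren, F.J.: Some interior regularity theorems for minimal surfaces and an extension of Bernstein's theorem. Ann. of Math. \textbf{84}, 277--292 (1966)

\bibitem{Ax} Ax, J.: On Schanuel's conjectures. Ann. of Math. \textbf{93}, 252--268 (1971)

\bibitem{Ber} Bernstein, S.: \"Uber ein geometrisches Theorem und seine Anwendung auf die partiellen Differentialgleichungen vom elliptischen Typus. Math. Z. \textbf{26}, 551--558 (1927)

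\bibitem{BCFN} Bl\'azquez-Sanz, D., Casale, G., Freitag, J., Nagloo, J.: A differential approach to Ax--Schanuel, I. arXiv:2102.03384

\bibitem{BDG} Bombieri, E., De Giorgi, E., Giusti, E.: Minimal cones and the Bernstein problem. Invent. Math. \textbf{7}, 243--268 (1969)

\bibitem{BG} Bombieri, E., Giusti, E.: Harnack's inequality for elliptic differential equations on minimal surfaces. Invent. Math. \textbf{15}, 24--46 (1972)

\bibitem{CS} Camacho, C., Sad, P.: Invariant varieties through singularities of holomorphic vector fields. Ann. of Math. \textbf{115}, 579--595 (1982)

\bibitem{Cas} Casale, G.: Feuilletages singuliers de codimension un, groupo\"\i de de Galois et int\'egrales premi\`eres. Ann. Inst. Fourier \textbf{56}, 735--779 (2006)

\bibitem{CD} Casale, G., Davy, D.: Sp\'ecialisation du groupo\"\i de de Galois d'un champ de vecteurs. Ann. Inst. Fourier \textbf{72} (2022)

\bibitem{Cui1} Cui, H.: Laplacian algebras and subcalibrations for minimal hypercones. arXiv:2609.17217

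\bibitem{Cui2} Cui, H.: Lawlor's curvature criterion and topologically trivial area-minimizing hypercones of Hsiang type. arXiv:2610.31341

\bibitem{DeG} De Giorgi, E.: Una estensione del teorema di Bernstein. Ann. Scuola Norm. Sup. Pisa \textbf{19}, 79--85 (1965)

\bibitem{ES} Edelen, N., Sz\'ekelyhidi, G.: A Liouville-type theorem for cylindrical cones. Comm. Pure Appl. Math. \textbf{77}, 3557--3580 (2024)

\bibitem{FK} Ferus, D., Karcher, H.: Non-rotational minimal spheres and minimizing cones. Comment. Math. Helv. \textbf{60}, 247--269 (1985)

\bibitem{Fle} Fleming, W.: On the oriented Plateau problem. Rend. Circ. Mat. Palermo \textbf{11}, 69--90 (1962)

\bibitem{Guo} Guo, Y.: On polynomial solutions to the minimal surface equation. arXiv:2404.00115

\bibitem{HS} Hardt, R., Simon, L.: Area minimizing hypersurfaces with isolated singularities. J. Reine Angew. Math. \textbf{362}, 102--129 (1985)

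\bibitem{Hsi} Hsiang, W.-Y.: Remarks on closed minimal submanifolds in the standard Riemannian $m$-sphere. J. Differential Geom. \textbf{1}, 257--267 (1967)

\bibitem{Kol} Kolchin, E.R.: Differential Algebra and Algebraic Groups. Academic Press, New York (1973)

\bibitem{LN} Lins Neto, A.: Algebraic solutions of polynomial differential equations and foliations in dimension two. In: Holomorphic Dynamics, Lecture Notes in Math. \textbf{1345}, 192--232. Springer (1988)

\bibitem{Mun} M\"unzner, H.F.: Isoparametrische Hyperfl\"achen in Sph\"aren. Math. Ann. \textbf{251}, 57--71 (1980)

\bibitem{SimGMT} Simon, L.: Lectures on Geometric Measure Theory. Australian National University (1983)

\bibitem{Sim87a} Simon, L.: Asymptotic behaviour of minimal graphs over exterior domains. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{4}, 231--242 (1987)

\bibitem{Sim87b} Simon, L.: A strict maximum principle for area minimizing hypersurfaces. J. Differential Geom. \textbf{26}, 327--335 (1987)

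\bibitem{Sim89} Simon, L.: Entire solutions of the minimal surface equation. J. Differential Geom. \textbf{30}, 643--688 (1989)

\bibitem{Sim97} Simon, L.: The minimal surface equation. In: Geometry V, 239--266. Springer (1997)

\bibitem{Sim21} Simon, L.: A Liouville-type theorem for stable minimal hypersurfaces. Ars Inven. Anal. (2021)

\bibitem{Sms} Simons, J.: Minimal varieties in Riemannian manifolds. Ann. of Math. \textbf{88}, 62--105 (1968)

\bibitem{Sin} Singer, M.F.: Liouvillian first integrals of differential equations. Trans. Amer. Math. Soc. \textbf{333}, 673--688 (1992)

\bibitem{Tka} Tkachev, V.G.: A periodic minimal hypersurface in Euclidean 4-space with Clifford cone singularities. arXiv:2610.37453

\bibitem{Wan} Wang, Q.-M.: On a class of minimal hypersurfaces in $\R^n$. Math. Ann. \textbf{298}, 207--251 (1994)

\bibitem{Zha} Zhang, Y.: A generalized Lai--Wei construction and new families of area-minimizing hypercones. arXiv:2611.05149

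\bibitem{Zhu} Zhu, J.: First stability eigenvalue of singular minimal hypersurfaces in spheres. Calc. Var. Partial Differential Equations \textbf{57} (2018)

\end{thebibliography}
\end{document}
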